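\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Susp}{Susp}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\arraystretch}{1.25}

\begin{document}

\title[Cohomogeneity one Alexandrov spaces]{A short classification of cohomogeneity one Alexandrov spaces in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, first undertaken by Galaz-Garc\'ia and Zarei, of non-smoothable cohomogeneity one actions on closed, simply-connected Alexandrov spaces of dimensions $5$, $6$ and $7$. One argument covers all dimensions up to $7$ and yields sixteen families of group diagrams. These include actions that are missing from the tables of their preprint. We also determine which of the orbifolds in the list are equivariantly homeomorphic to good orbifolds.
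\end{abstract}

\subjclass[2020]{53C23, 57S10, 57S15}
\keywords{Alexandrov space, cohomogeneity one, group diagram, orbifold}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

A lower bound on sectional curvature can be expressed by comparing triangles. In this form it survives isometric quotients and Gromov--Hausdorff limits, although smoothness does not. Alexandrov spaces are the complete, finite-dimensional length spaces that satisfy such a bound. Their singularities can be complicated, and imposing symmetry is one way of obtaining examples that can be described completely.

A transitive isometry group leaves no room for singularities \cite{Ber}. They first appear in \emph{cohomogeneity one}, that is, when the orbit space is one-dimensional. Galaz-Garc\'ia and Searle \cite{GS} showed that such an action of a compact connected Lie group $G$ on a closed, simply-connected Alexandrov space is encoded by a \emph{group diagram} $(G,H,K^-,K^+)$. Here $G/H$ is a principal orbit, $G/K^\pm$ are the two remaining orbits, and $K^\pm/H$ are circles or positively curved homogeneous spaces. The action is equivalent to a smooth one exactly when both $K^\pm/H$ are spheres.

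The smooth actions were classified by Mostert \cite{Mo}, Neumann \cite{Ne} and Parker \cite{Pa} up to dimension $4$, and by Hoelscher \cite{Ho} on simply-connected manifolds up to dimension $7$. Alexandrov spaces up to dimension $4$ are treated in \cite{GS}. Galaz-Garc\'ia and Zarei extended Hoelscher's work to topological manifolds \cite{GZtop} and then to Alexandrov spaces \cite{GZ}. Their proof for Alexandrov spaces, the only one we know of, examines twenty-two combinations of group and dimension and produces tables with more than eighty rows. We give a shorter proof of the classification, in the following form.

\begin{theorem}\label{T:A}
Let a compact connected Lie group act isometrically, almost effectively and with cohomogeneity one on a closed, simply-connected Alexandrov space $X$ of dimension $n\leq 7$. Suppose that the action is not equivalent to a smooth action on a smooth manifold. If the action is non-reducible, then it is given by a diagram with $\dim G/H=n-1$ in one of the families \textup{(1)--(16)} of Tables~\ref{TB:SIMPLE}--\ref{TB:CIRCLE}. If it is reducible, then it is a normal extension of such an action.

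Conversely, every diagram in these tables defines a non-reducible action on a closed, simply-connected Alexandrov space. This action is non-smoothable unless both $K^\pm/H$ are spheres.
\end{theorem}

An action is \emph{reducible} if a proper closed normal subgroup has the same orbits. As in \cite{GZ,Ho}, only non-reducible actions are tabulated, and different parameters may give equivalent actions.

Theorem~\ref{T:A} has the hypotheses of the classification theorem of \cite{GZ}, and so it accounts for every action classified there. Its list is strictly larger, however: \emph{the tables of \cite{GZ} are incomplete, so that theorem is false as printed}. For example, they omit an action on the weighted projective space $\CP^3[1,1,2,2]$ (see Remark~\ref{R:MISSING}). All our comparisons refer to the 2017 arXiv version of \cite{GZ}; we have not checked the tables of the journal version.

The second theorem of \cite{GZ} is deduced from the tables. It asserts that every orbifold in the classification is equivariantly homeomorphic to a \emph{good} one, meaning one that is covered by a manifold. The same example contradicts this, and the correct statement is as follows.

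\begin{theorem}\label{T:B}
Let $X$ be given by a diagram in Tables~\ref{TB:SIMPLE}--\ref{TB:CIRCLE} in which both $K^\pm/H$ are covered by spheres. Then $X$ is equivariantly homeomorphic to a good smooth orbifold of cohomogeneity one, with precisely these exceptions: families \textup{(5)} and \textup{(14)} with $a\nmid b$, and family \textup{(5)} with $K^-=S^1\times S^3$ and $b\nmid a$.
\end{theorem}

To prove Theorem~\ref{T:A} we sort the diagrams by the way $K^\pm$ arises from $H$, regardless of the dimension. If $G$ is simple, there are very few groups between $H$ and $G$. If $G$ is semisimple but not simple, then $K^\pm$ is obtained from $H$ by adjoining a circle, a simple factor of $G$, or a diagonal subgroup of $S^3\times S^3$, and each pair of possibilities takes a few lines. If $G$ is not semisimple, a degree argument reduces the problem to a semisimple diagram with $K^-=K^+$ in one dimension less.

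We use three published results, all of which are also used in \cite{GZ}: the structure theory of \cite{GS}, the subgroups of small codimension in simple Lie groups, and the classification of positively curved homogeneous spaces. We use no result of \cite{GZ}, and we do not use the classification of smooth actions. Several of our tools come from earlier work. The criterion for simple connectivity and the use of $N(H)_0$ to normalize a diagram are due to Grove, Wilking and Ziller \cite{GWZ} and Hoelscher \cite{Ho}. The restrictions on the factors and the center of $G$ are variants of \cite[Propositions 1.18 and 1.25]{Ho}, which were adapted to Alexandrov spaces in \cite{GZ}.

Section~\ref{S:PRELIM} states the results we quote and proves two lemmas. Theorem~\ref{T:A} is proved in Section~\ref{S:A} and Theorem~\ref{T:B} in Section~\ref{S:B}. The tables of diagrams are at the end.

\section{Preliminaries}\label{S:PRELIM}

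\subsection{Group actions}
All subgroups are closed. We write $J_0$ for the identity component of $J$ and $N(J)$ for its normalizer. Two actions are \emph{equivalent} if, after dividing by their kernels, they correspond under a homeomorphism and a group isomorphism. We may therefore assume that the acting group is $G=G_1\times T^m$, with $G_1$ semisimple and simply-connected.

Let $S^3$ be the group of unit quaternions, and put $S^1=\{e^{i\theta}\}$ and $P=N(S^1)=S^1\cup jS^1$. A proper subgroup of $S^3$ is finite or conjugate to $S^1$ or $P$. We regard $\Z_k$ as a subgroup of $S^1$. In $S^3\times S^3$ we use the subgroups
\begin{gather*}
T^2=S^1\times S^1,\qquad T_{a,b}=\{(x,y)\in T^2: x^a=y^b\},\\
\Delta_g=\{(x,gxg^{-1}):x\in S^3\},\qquad \Delta=\Delta_1,\qquad \Delta\Gamma=\{(x,x):x\in\Gamma\},
\end{gather*}
and we write $\pm J=J\cup(1,-1)J$. The connected simple subgroups of $S^3\times S^3$ are the two factors and the groups $\Delta_g$, and $N(\Delta_g)=\pm\Delta_g$. We call a circle subgroup \emph{skew} if both of its projections are non-trivial. Conjugation by $(x,1)$ does not change the second coordinate, so it cannot invert a skew circle. Hence
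\begin{equation}\label{E:SKEW}
\text{if $(x,1)$ or $(1,x)$ normalizes a skew circle in $T^2$, then $x\in S^1$.}
\end{equation}
Finally, we embed $\UU(l-1)$ in $\SU(l)$ as the stabilizer of a line, and put
\[
U_a=\{g\in\UU(l-1):(\det g)^a=1\}.
\]
Thus $\SU(l)/U_a=\SP^{2l-1}/\Z_a$.

\subsection{Alexandrov spaces of cohomogeneity one}
A \emph{group diagram} is a quadruple $(G,H,K^-,K^+)$ of compact Lie groups with $H\subset K^\pm\subset G$, such that each of
\[
F^\pm=K^\pm/H
\]
is $\SP^0$, $\SP^1$, or a connected manifold of dimension at least $2$ with a $K^\pm$-invariant metric of positive sectional curvature. We call $K^\pm$ the \emph{ends} of the diagram. The \emph{space} of the diagram is the double mapping cylinder of $G/K^-\leftarrow G/H\to G/K^+$.

\begin{thm}[{\cite[Theorem A and Proposition 9]{GS}}]\label{T:STRUCTURE}
Let $G$ be a compact connected Lie group. A closed, simply-connected Alexandrov space with an isometric $G$-action of cohomogeneity one is equivariantly homeomorphic to the space of a group diagram. The space of any group diagram is a closed Alexandrov space for some invariant metric. Two diagrams have $G$-equivariantly homeomorphic spaces if and only if they are related by the following moves:
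\begin{enumerate}
\item[(i)] exchanging $K^-$ and $K^+$;
\item[(ii)] conjugating all the groups by one element of $G$;
\item[(iii)] conjugating $K^-$ by an element of $N(H)_0$.
\end{enumerate}
\end{thm}

Since we work up to equivalence, we allow any automorphism of $G$ in (ii). An action is equivalent to a smooth one if and only if both $F^\pm$ are spheres \cite[Section 1]{Ho}.

Given any action, let $G'$ be a connected normal subgroup of least dimension with the same orbits as $G$. Then $G'$ acts non-reducibly. It has the same spaces $F^\pm$, since these are the fibers of $G/H\to G/K^\pm$. The action of $G$ is a \emph{normal extension} of that of $G'$: a complementary normal subgroup acts on each $G'$-orbit by right translations, through the common normalizer of the three isotropy groups \cite[Propositions 11--13]{GS}. It therefore suffices to prove Theorem~\ref{T:A} for non-reducible actions.

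\begin{lem}[cf.\ {\cite[Section 1]{GWZ}, \cite[Section 1]{Ho}}]\label{L:PI1}
Let $X$ be the space of a group diagram with $G$ connected, and put $H^\pm=H\cap K^\pm_0$. If $X$ is simply-connected, then both $F^\pm$ are connected. If both $F^\pm$ are connected and $N^\pm$ denotes the image of $\pi_1(F^\pm)$ in $\pi_1(G/H)$, then
\begin{equation}\label{E:VK}
\pi_1(X)\cong\pi_1(G/H)/N^-N^+\cong\pi_1(G/K^-)/\operatorname{im}\pi_1(F^+).
\end{equation}
If in addition $G$ is simply-connected, then $X$ is simply-connected if and only if
\begin{equation}\label{E:GEN}
H=H^-H^+.
\end{equation}
\end{lem}

\begin{proof}
Suppose $F^-=\SP^0$, and let $\tau$ be the deck transformation of $G/H\to G/K^-$. Two copies of the mapping cylinder of $G/H\to G/K^+$, glued by $\tau$, form a connected double cover of $X$. This proves the first claim. If $F^\pm$ is connected, then $\pi_1(G/H)\to\pi_1(G/K^\pm)$ is onto with kernel $N^\pm$, and van Kampen's theorem gives \eqref{E:VK}. If $G$ is simply-connected, this map is $H/H_0\to K^\pm/K^\pm_0$, whose kernel is $H^\pm/H_0$.
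\end{proof}

When $F^\pm$ is connected we have $K^\pm=K^\pm_0H$. We use this without further mention.

\subsection{Homogeneous spaces of dimension at most $6$}
A simple group with a proper subgroup of codimension at most $6$ has dimension at most $21$. The subgroups of these groups are classically known, and one has the following list.

\begin{thm}[{\cite{Dy}; see \cite[Section 1.24]{Ho}}]\label{T:SUBGROUPS}
Let $L$ be a compact, simply-connected, simple Lie group, and let $A_0$ be a proper connected subgroup of codimension at most $6$. Up to conjugation, $(L,A_0)$ is either in Table~\ref{TB:PAIRS} or is one of the irreducible symmetric pairs $(\SU(3),\SO(3))$ and $(\Sp(2),\UU(2))$.
\end{thm}

\begin{table}[htbp]
\centering\small
\begin{tabular}{llll}\toprule
$L$ & $A_0$ & $N(A_0)/A_0$ & $L/A_0$\\ \midrule
$S^3$ & $S^1$ & $\Z_2$ & $\SP^2$\\
$S^3$ & $1$ & $S^3$ & $\SP^3$\\
$\SU(3)$ & $\UU(2)$ & $1$ & $\CP^2$\\
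$\SU(3)$ & $\SU(2)$ & $S^1$ & $\SP^5$\\
$\SU(3)$ & the diagonal torus $T$ & symmetric group of order $6$ & flag manifold $W^6$\\
$\Sp(2)$ & $\Sp(1)\times\Sp(1)$ & $\Z_2$ & $\SP^4$\\
$\Sp(2)$ & $\Sp(1)\times S^1$ & $\Z_2$ & $\CP^3$\\
$\SU(4)$ & $\Sp(2)$ & $\Z_2$ & $\SP^5$\\
$\SU(4)$ & $\UU(3)$ & $1$ & $\CP^3$\\
$\mathrm{G}_2$ & $\SU(3)$ & $\Z_2$ & $\SP^6$\\
$\Spin(7)$ & $\Spin(6)$ & $\Z_2$ & $\SP^6$\\ \bottomrule
\end{tabular}
\medskip
\caption{The simply-connected basic spaces}\label{TB:PAIRS}
\end{table}

We call $L/A$ a \emph{basic space} if $(L,A_0)$ is in Table~\ref{TB:PAIRS} and, when $L/A_0=W^6$, the group $A/A_0$ has order at most $2$.

\begin{thm}[{\cite[Theorem and Corollary in the introduction]{WZ}}]\label{T:POSITIVE}
Let $K$ be a compact Lie group, and let $K/H$ be connected with $2\leq\dim K/H\leq 6$. If $K/H$ has an invariant metric of positive curvature, then some connected simple normal subgroup of $K_0$ acts transitively on it. If $K$ is simply-connected and simple, such a metric exists if and only if $K/H$ is, up to conjugation, a basic space.
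\end{thm}

\begin{lem}\label{L:BETWEEN}
Let $L$ be simply-connected and simple, and let $A\subsetneq B\subsetneq L$, with $B/A$ connected and $\dim L/A\leq 6$. Up to conjugation, $(L,A,B)$ is one of the following.
\[
\begin{array}{llll}
L & A & B & B/A\\ \hline
S^3 & \text{a finite subgroup of }P & AS^1 & \SP^1\\
\SU(3) & U_a & \UU(2) & \SP^1\\
\SU(3) & T\ \text{ or }\ N_{\UU(2)}(T) & \UU(2) & \SP^2\text{ or }\RP^2\\
\Sp(2)\quad & \Sp(1)\times S^1\ \text{ or }\ \Sp(1)\times P\quad & \Sp(1)\times\Sp(1)\quad & \SP^2\text{ or }\RP^2
\end{array}
\]
If $B/A=\RP^2$, then $B$ is the only such group between $A$ and $L$.
\end{lem}

\begin{proof}
Both $A_0$ and $B_0$ occur in Theorem~\ref{T:SUBGROUPS}. The only proper inclusions among the subgroups listed there are
\[
1\subset S^1,\qquad \SU(2)\subset\UU(2),\qquad T\subset\UU(2),\qquad \Sp(1)\times S^1\subset\Sp(1)\times\Sp(1).
\]
We have $B=AB_0$ and $A\subset N(A_0)\cap N(B_0)$. This intersection is $P$, $\UU(2)$, $N_{\UU(2)}(T)$ or $\Sp(1)\times P$, respectively, which gives the list. In the last two rows $B$ is the stabilizer of an $A$-invariant line in $\mathbb{C}^3$ or $\mathbb{H}^2$. The group $N_{\UU(2)}(T)$ preserves only one line. The group $\Sp(1)\times P$ preserves only two, and they have the same stabilizer.
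\end{proof}

\section{Proof of Theorem~\ref{T:A}}\label{S:A}

Let $(G,H,K^-,K^+)$ be the diagram of a non-reducible action as in Theorem~\ref{T:A}, with $G=G_1\times T^m$. Then $\dim G/H\leq 6$, both $F^\pm$ are connected, and at least one of them is not a sphere.

\subsection{Possible groups and ends}
A normal subgroup $J$ has the same orbits as $G$ exactly when $H_0$ maps onto $G/J$. Applying this to the kernels of characters and of projections to simple factors, we see that non-reducibility means
\begin{equation}\label{E:NONRED}
H_0\subset G_1,\text{ and $H_0$ projects onto no simple factor of $G_1$.}
\end{equation}

Until Subsection~\ref{SS:CIRCLE} we assume that $m=0$, so that \eqref{E:GEN} holds. Write $G=L_1\times\dots\times L_r$ with $L_s$ simple, and let $A_s\subsetneq L_s$ be the projection of $H_0$. Then
\[
\sum_s\dim L_s/A_s\leq\dim G/H\leq 6.
\]
By Theorem~\ref{T:SUBGROUPS} each summand is at least $2$, and is at least $4$ unless $L_s=S^3$. So equality holds throughout unless $G$ is simple or $G=S^3\times S^3$. This leaves three possibilities.
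\begin{enumerate}
\item[(I)] $G$ is simple.
\item[(II)] $G=S^3\times S^3$, and $H_0$ is a torus, possibly trivial.
\item[(III)] $H_0=A_1\times\dots\times A_r$, and each $L_s/A_s$ is $\SP^2$, $\SP^4$ or $\CP^2$.
\end{enumerate}
We call an end $K$
\begin{itemize}
\item a \emph{circle end} if $K/H$ is a circle;
\item a \emph{factor end} if $K=LH$ for a simple factor $L$ of $G$;
\item a \emph{diagonal end} if $G=S^3\times S^3$ and $K_0=\Delta_g$ for some $g$.
\end{itemize}

\begin{lem}\label{L:ENDS}
In case \textup{(II)} every end is of one of these kinds, and $K_0$ is a torus at a circle end. In case \textup{(III)} both ends are factor ends.
\end{lem}

\begin{proof}
Consider (II). At a circle end, $K_0$ contains a torus of codimension one and is therefore a torus. At any other end, Theorem~\ref{T:POSITIVE} gives a simple normal subgroup $L$ of $K_0$ with $K=LH$. Either $L$ is a factor of $G$, or $L=\Delta_g$ and $K_0\subset N(\Delta_g)_0=\Delta_g$.

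In (III) the group $K_0$ has maximal rank, so it is the product of its intersections with the $L_s$. Each of these is $A_s$ or $L_s$, by Lemma~\ref{L:BETWEEN}. A simple normal subgroup of $K_0$ is transitive on $K/H$, so $L_s$ occurs for exactly one $s$.
\end{proof}

The two ends are not both circle ends. Hence the next four subsections cover all diagrams with $m=0$.

\subsection{Simple groups}
Suppose that $G$ is simple and that one end, say $K^+$, equals $G$. Then $G/H$ is a basic space. Either $K^-=G$, which is family (1), or $K^-$ is given by Lemma~\ref{L:BETWEEN}, which is family (3). If neither end equals $G$, then Lemma~\ref{L:BETWEEN} applies to both. One of $F^\pm$ is not a sphere, so it is $\RP^2$, and then $K^-=K^+$. This is family (4).

\subsection{Two factor ends}\label{SS:FF}
Let $K^\pm=L^\pm H$ and put $A^\pm=H\cap L^\pm$. Then $F^\pm=L^\pm/A^\pm$ are basic spaces. Since $K_0^\pm=L^\pm H_0$, we have $H^\pm=A^\pm H_0$, and \eqref{E:GEN} becomes
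\[
H=A^-A^+H_0.
\]

Suppose that $H_0=A_1\times\dots\times A_r$. Then $H$ is the product of $A^-A^+$ with the groups $A_s$ for which $L_s\neq L^\pm$. We obtain family (1) if $L^-=L^+$ and family (2) otherwise. The space $M$ in the table is the product of the remaining $L_s/A_s$. It has dimension at most $4$, so by Theorem~\ref{T:SUBGROUPS} it is one of
\begin{equation}\label{E:M}
\text{a point},\quad S^3/S^1,\quad S^3/1,\quad (S^3\times S^3)/T^2,\quad \SU(3)/\UU(2),\quad \Sp(2)/(\Sp(1)\times\Sp(1)).
\end{equation}

Otherwise we are in case (II) and $H_0$ is a skew circle, which we conjugate into $T^2$. By \eqref{E:SKEW}, $H\subset T^2$. As $T^2/H$ is a circle, $H$ is the kernel of a character, so $H=T_{a,b}$ with $ab\neq0$. Conjugating by $(1,j)$ if necessary, we may take $a,b\geq1$. Each end is $S^3\times S^1$ or $S^1\times S^3$. Up to exchanging the factors, the diagram is in family (5).

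\subsection{A factor end and a circle end}
Here $G=S^3\times S^3$. We may assume that $K^+=(S^3\times1)H$ and that the torus $S=K^-_0$ lies in $T^2$. Put $\Gamma\times1=H\cap(S^3\times1)$ and $Z=H\cap S$. Then $Z\supset H_0$, and \eqref{E:GEN} gives
\[
H=(\Gamma\times1)Z,\qquad K^-=(\Gamma\times1)S,\qquad K^+=(S^3\times1)Z.
\]
The torus $H_0$ has codimension one in $S$, and $\Gamma\times1$ normalizes both. There are four possibilities.
\begin{itemize}
\item $S$ is a skew circle. Then $\Gamma=\Z_a$ by \eqref{E:SKEW}. This is family (7).
\item $S=T^2$ and $H_0$ is skew. Then $H\subset T^2$ by \eqref{E:SKEW}, and we may take $H=T_{a,b}$ as above. This is family (5) with $K^-=T^2$.
\item $(S,H_0)$ is $(1\times S^1,1)$ or $(T^2,S^1\times1)$. Then $H=\Gamma\times\Z_k$. This is family (6).
\item $(S,H_0)$ is $(S^1\times1,1)$ or $(T^2,1\times S^1)$. Then $\Gamma$ is a finite subgroup of $P$, and $H$ is $\Gamma\times1$ or $\Gamma\times S^1$. This is family (3) with $L=S^3$ and with $M=S^3/1$ or $M=S^3/S^1$.
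\end{itemize}

\subsection{A diagonal end}
After conjugation, $K^+_0=\Delta$. Then $H\subset\pm\Delta$, so every element of $H$ has the form $(x,\pm x)$. Moreover $H^+=\Delta\Gamma$ and $H_0=\Delta\Gamma_0$ for a proper subgroup $\Gamma$ of $S^3$. Conjugating by an element of $\Delta$, we may assume that $\Gamma_0\subset S^1$.

\medskip\noindent\textbf{$K^-$ is a factor end.}
We may assume that $K^-=(S^3\times1)H$. Then $H\cap(S^3\times1)=E\times1$ with $E\subset\{\pm1\}$, and \eqref{E:GEN} gives $H=(E\times1)\Delta\Gamma$. This is family (8).

\medskip\noindent\textbf{$K^-$ is a circle end.}
Put $S=K^-_0$ and $Z=H\cap S$, so that $H=Z\cdot\Delta\Gamma$ by \eqref{E:GEN}. It suffices to arrange that $S\subset T^2$. Indeed, $\Gamma$ normalizes both projections of $S$, so it then lies in $P$, and we have family (9).

If $\dim H=1$, then $S$ centralizes $\Delta S^1$, so $S=T^2$. Otherwise $S=\{(e^{p\theta u},e^{q\theta v})\}$ for unit imaginary quaternions $u,v$. If $pq=0$ or $v=\pm u$, we can write $S$ in this form with $v=u$. In the remaining case, each $(x,\pm x)\in H$ acts on the Lie algebra of $S$ by a sign. So conjugation by $x$ either fixes both $u$ and $v$ or negates both. Hence $x\in\{\pm1,\pm w\}$, where $w$ is a unit imaginary quaternion orthogonal to $u$ and $v$. The circle $\{(1,e^{tw})\}$ therefore centralizes $H$, and move (iii) with one of its elements rotates $v$ to $u$. Once $v=u$, conjugation by an element of $\Delta$ makes $u=i$.

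\medskip\noindent\textbf{$K^-$ is a diagonal end.}
Let $K^-_0=\Delta_g$. Since $H\subset\pm\Delta_g$, every $(x,\pm x)\in H$ satisfies $gxg^{-1}\in\{x,-x\}$.

Suppose that $g$ commutes with all these $x$. Then $H^-=H^+$, so $H=\Delta\Gamma$ by \eqref{E:GEN}. If $g=\pm1$, then $\Delta_g=\Delta$. If not, the circle subgroup through $g$ centralizes $\Gamma$, and move (iii) with $(1,g^{-1})$ takes $\Delta_g$ to $\Delta$. This is family (10).

Otherwise $g$ anticommutes with some $x$, so $g$ is imaginary. Conjugating by an element of $\Delta$, we may take $g=i$. Then all the $x$ lie in $P$, and $H\not\subset T^2$. By \eqref{E:GEN}, one of $H^\pm$ is not contained in $T^2$. We may assume that it is $H^+$, because conjugation by $(1,i)$ exchanges $\Delta$ and $\Delta_i$. After conjugating by an element of $\Delta S^1$, which preserves $\Delta$ and $\Delta_i$, we have $(j,j)\in H$. Thus $H=Z\cup(j,j)Z$, where $Z=H\cap T^2\subset\pm\Delta S^1$. This is family (11).

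\subsection{Groups that are not semisimple}\label{SS:CIRCLE}
Now let $m\geq1$, and name the ends so that $F^+$ is not a sphere. Let $\rho\colon G\to T^m$ be the projection, and put
\[
H_1=H\cap G_1,\qquad K_1=K^+\cap G_1.
\]
By \eqref{E:NONRED}, $\rho(H)$ is finite. The bundle $f\colon G/H\to T^m/\rho(H)$ has connected fiber $G_1/H_1$, so it maps $\pi_1(G/H)=N^-N^+$ onto $\pi_1(T^m/\rho(H))\cong\Z^m$.

By Theorem~\ref{T:POSITIVE}, an end $K$ that is not a circle end equals $LH$ for a connected simple group $L$. Since $L\subset G_1$, the map $f$ is constant on $K/H$. This applies to $K^+$, and also shows that $K^+=K_1H$ and $F^+=K_1/H_1$. It follows that $\pi_1(F^-)$ maps onto $\Z^m$. Hence $F^-$ is a circle, $m=1$, $\rho(H)=\Z_k$ for some $k$, and $f\colon F^-\to S^1/\Z_k$ has degree $\pm1$. This map is $K^-$-equivariant, so it is a covering and therefore a bijection. In other words, $\rho(K^-)=S^1$ and $K^-\cap\rho^{-1}(\Z_k)=H$. In particular $K^-\cap G_1=H_1$. So there is a homomorphism $\varphi\colon S^1\to N_{G_1}(H_1)/H_1$ such that
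\begin{equation}\label{E:GRAPH}
K^-=\{(g,z):gH_1=\varphi(z)\},\qquad H=\{(g,z)\in K^-:z^k=1\},\qquad K^+=K_1H.
\end{equation}
For any diagram of this form, $G/K^-=G_1/H_1$, and $F^+\to G/K^-$ is the inclusion of a fiber of $G_1/H_1\to G_1/K_1$. Thus \eqref{E:VK} gives
\begin{equation}\label{E:PI1CIRCLE}
\pi_1(X)\cong\pi_1(G_1/K_1)\cong\pi_0(K_1).
\end{equation}

Hence $K_1$ is connected. By \eqref{E:GEN} and \eqref{E:NONRED}, the diagram $(G_1,H_1,K_1,K_1)$ defines a non-reducible, non-smoothable action on a simply-connected space of dimension $n-1\leq6$. We have already classified these. The moves keep the two ends connected and conjugate, and they preserve the isomorphism type of the triple $(G_1,H_1,K_1)$. In dimension at most $6$, connected conjugate ends occur only in families (1), (5) and (10). So $(G_1,H_1,K_1)$ is one of the three triples below. It remains to find $\varphi$, which takes values in the identity component $V$ of $N_{G_1}(H_1)/H_1$.

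\medskip\noindent\textbf{The triple $(S^3\times S^3,\,T_{a,b},\,S^3\times S^1)$.}
Here $V=T^2/T_{a,b}$, which the character $x^ay^{-b}$ identifies with $S^1$. Thus $\varphi(z)=z^c$ for an integer $c$. This is family (14).

\medskip\noindent\textbf{The triple $(S^3\times S^3,\,\Delta P,\,\Delta)$.}
We have $N(\Delta P)_0\subset T^2$. An element $(x,y)\in T^2$ conjugates $(j,j)$ to $(x^2j,y^2j)$, which lies in $\Delta P$ only if $y=\pm x$. So $V$ is trivial. This is family (16).

\medskip\noindent\textbf{The triple $(L\times C,\,A\times D,\,L\times D)$,} where $L/A$ is a basic space other than a sphere, $M=C/D$ is in \eqref{E:M}, and $\dim L/A+\dim M\leq5$.
If $\varphi$ is trivial, we obtain family (12). Otherwise $N_L(A)/A$ or $N_C(D)/D$ is infinite. A finite subgroup of $S^3$ with infinite normalizer is cyclic, so Table~\ref{TB:PAIRS} leaves three cases:
\begin{itemize}
\item $L/A=\SU(l)/U_a$ with $l\in\{2,3\}$, and $M$ is a point;
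\item $L/A=S^3/\Z_a$ and $M=S^3/S^1$;
\item $L/A=S^3/P$ and $M=S^3/1$.
\end{itemize}
In each case $V$ has rank one and $N_{G_1}(H_1)$ normalizes $K_1$. So we may conjugate the image of $\varphi$ into the standard circle of $V$, and then $\varphi(z)=z^c$. We obtain family (13), family (14) with $b=0$, and family (15), respectively.

\subsection{The converse}\label{SS:CONVERSE}
Let $K$ be an end in one of the tables, other than a circle end. Then one of the following holds.
\begin{itemize}
\item $K/H$ is a basic space $L/A$, on which $K$ acts through $L$.
\item $K/H=\SP^{2l-1}/\Z_a$, on which $K$ acts by unitary maps. This happens in family (13).
\item $K=LH$ for a normal subgroup $L\cong S^3$. The round metric on $L$ is invariant under conjugation by $H$, so it induces a $K$-invariant metric on $K/H=L/(L\cap H)$.
\end{itemize}
In each case $K/H$ has an invariant metric of positive curvature. So every entry is a group diagram, and it is non-reducible by \eqref{E:NONRED}.

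In families (1)--(10), either $K^+$ is connected or $H$ is displayed as a product of subgroups of $K_0^-$ and $K_0^+$, so \eqref{E:GEN} holds. In family (11), $H$ is generated by the coset $(j,j)Z$. An element of this coset is $(x,x)\in\Delta$ or $(x,-x)\in\Delta_i$ with $x\in jS^1$, so \eqref{E:GEN} holds again. Families (12)--(16) have the form \eqref{E:GRAPH} with $K_1$ connected, so \eqref{E:PI1CIRCLE} applies. All the spaces are therefore simply-connected, and Theorem~\ref{T:A} is proved. \qed

\begin{rem}\label{R:MISSING}
In dimension $5$, Theorem~\ref{T:A} gives the seven types found in \cite{GZ}, namely
\[
\Susp(\CP^2),\quad \Susp(\RP^4),\quad \Susp(\RP^2)\times\SP^2,\quad \RP^2*\SP^2,\quad \RP^2*\RP^2,\quad (S^3/\Gamma)*\SP^1
\]
and family (13) with $l=2$. In dimensions $6$ and $7$ it gives more.

Let $X=\CP^3[1,1,2,2]$ be the quotient of $\SP^7\subset\mathbb{H}^2$ by the circle action $(u,v)\mapsto(uz,vz^2)$. Left multiplication gives an action of $S^3\times S^3$ on $X$ with diagram
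\[
(S^3\times S^3,\ T_{2,1},\ S^1\times S^3,\ S^3\times S^1),
\]
which is in family (5). Here $F^-=\SP^3$ and $F^+=\RP^3$. In the six-dimensional table of \cite{GZ}, whenever $F^-$ and $F^+$ are both three-dimensional they are homeomorphic. By Theorem~\ref{T:STRUCTURE}, this action is equivalent to none in that table.

There are other omissions. Family (11) with $Z=\Delta S^1$ has $F^-=\SP^2$ and $F^+=\RP^2$, a pair that does not occur in that table. In family (13) with $l=3$ and $c\neq0$ the central circle has no fixed point, whereas it has fixed points in the only seven-dimensional row of \cite{GZ} with $G=\SU(3)\times S^1$.
\end{rem}

\section{Proof of Theorem~\ref{T:B}}\label{S:B}

We use two standard facts (see \cite[Section 1]{Da}). Removing a suborbifold of codimension at least $3$ does not change the orbifold fundamental group $\pi_1^{orb}$. The local groups of a good orbifold inject into $\pi_1^{orb}$.

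Consider the finite covers $\hat F^\pm=K^\pm_0/H_0$ of $F^\pm$. At a circle end, $\hat F^\pm$ is a circle. Any other end is $LH$, with $L$ a simply-connected simple normal subgroup, and then $\hat F^\pm=L/(L\cap H_0)$. This is a sphere if and only if $L\cap H_0$ is connected. The tables show that $L\cap H_0$ is connected outside families (5) and (14). In these two families $H_0=T_{a/d,\,b/d}$, where $d=\gcd(a,b)$. This group meets $S^3\times1$ in a cyclic group of order $a/d$, and in family (5) it meets $1\times S^3$ in one of order $b/d$. So the exceptions in Theorem~\ref{T:B} are exactly the diagrams in which some $\hat F^\pm$ is not a sphere.

Suppose that both $\hat F^\pm$ are spheres. Following \cite{GZ}, we exhibit $X$ as the quotient of a manifold by a finite group acting on each orbit from the right. Put $\Pi=H/H_0$ and $\hat H=\{(h,hH_0):h\in H\}$. The diagram
\[
(G\times\Pi,\ \hat H,\ (K^-_0\times1)\hat H,\ (K_0^+\times1)\hat H)
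\]
has the spheres $\hat F^\pm$ as its fibers. The ends act linearly on them, since they preserve the round metrics lifted from Subsection~\ref{SS:CONVERSE}. The space of this diagram is therefore a union of two disk bundles, hence a closed smooth $(G\times\Pi)$-manifold. Its quotient by $\Pi$ is a good orbifold with diagram $(G,H,K^-,K^+)$.

Suppose instead that, at some end $K$, the space $\hat F=K_0/H_0$ is $S^3/\Z_e$ with $e>1$. Let $Q$ be a smooth $G$-orbifold equivariantly homeomorphic to $X$. The singular set of $Q$ is $G$-invariant. It contains no principal orbit, because a singular stratum of codimension one would consist of boundary points. The orbit $G/K$ has codimension $4$, and near any of its points its complement is homotopy equivalent to $F=K/H$. The local group at such a point is therefore $\pi_1(F)$, and its homomorphism to $\pi_1^{orb}(Q)$ factors through $\pi_1(G/H)$. The subgroup $\pi_1(\hat F)=\Z_e$ maps into $\pi_1(G/H_0)$. By \eqref{E:NONRED} this group is $\Z^m$, which is torsion-free. So the local group does not inject, and $Q$ is not good. \qed

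\section*{Tables of group diagrams}

In the tables, $L/A$ and $L'/A'$ are basic spaces, and $M=C/D$ is one of the six spaces in \eqref{E:M}. We write
\[
(G,H,K^-,K^+)\times M=(G\times C,\ H\times D,\ K^-\times D,\ K^+\times D).
\]
The spaces in families (1), (2) and (12) are thus $\Susp(L/A)\times M$, $(L/A*L'/A')\times M$ and $(L/A*\SP^1)\times M$. The group $\Gamma\subset S^3$ is finite, $S^1$ or $P$. The letters $a,b,c,k$ denote integers with $a,k\geq1$, and $Z$ denotes a closed subgroup.

\begin{table}[htbp]
\centering\small
\begin{tabular}{clll}\toprule
 & Diagram & Conditions & $\dim X$\\ \midrule
(1) & $(L,A,L,L)\times M$ & & $\dim L/A+\dim M+1$\\
(2) & $(L\times L',A\times A',A\times L',L\times A')\times M$ & & $\dim (L/A\times L'/A'\times M)+1$\\
(3) & $(L,A,B,L)\times M$ & Lemma~\ref{L:BETWEEN} & $\dim L/A+\dim M+1$\\
(4) & $(L,A,B,B)$ & Lemma~\ref{L:BETWEEN}, $B/A=\RP^2$ & $7$\\ \bottomrule
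\end{tabular}
\medskip
\caption{Diagrams built from basic spaces}\label{TB:SIMPLE}
\end{table}

\begin{table}[htbp]
\centering\small
\begin{tabular}{clp{2.3cm}lp{4.9cm}c}\toprule
 & $H$ & $K^-$ & $K^+$ & Conditions & $\dim X$\\ \midrule
(5) & $T_{a,b}$ & $T^2$, $S^3\times S^1$\newline or $S^1\times S^3$ & $S^3\times S^1$ & $b\geq1$ & $6$\\
(6) & $\Gamma\times\Z_k$ & $\Gamma\times S^1$ & $S^3\times\Z_k$ & & $6,7$\\
(7) & $(\Z_a\times1)Z$ & $(\Z_a\times1)S$ & $(S^3\times1)Z$ & $S\subset T^2$ a skew circle,\newline $Z\subset S$ finite & $7$\\
(8) & $(E\times1)\Delta\Gamma$ & $S^3\times\Gamma$ & $(E\times1)\Delta$ & $E=1$ or $E=\Z_2$ & $6,7$\\
(9) & $Z\cdot\Delta\Gamma$ & $S\cdot\Delta\Gamma$ & $Z\cdot\Delta$ & $\Gamma\subset P$, $S\subset T^2$ a torus,\newline $Z\subset S\cap\pm\Delta$,\newline $\dim Z=\dim\Gamma=\dim S-1$ & $6,7$\\
(10) & $\Delta\Gamma$ & $\Delta$ & $\Delta$ & & $6,7$\\
(11) & $Z\cup(j,j)Z$ & $\pm\Delta_i$ & $Z\cdot\Delta$ & $(-1,-1)\in Z\subset\pm\Delta S^1$ & $6,7$\\ \bottomrule
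\end{tabular}
\medskip
\caption{The remaining diagrams with $G=S^3\times S^3$; here $\dim X=7-\dim H$}\label{TB:S3S3}
\end{table}

\begin{table}[htbp]
\centering\small
\begin{tabular}{cllll}\toprule
 & $G$ & $K^-$ & $K^+$ & $\dim X$\\ \midrule
(12) & $L\times C\times S^1$ & $A\times D\times S^1$ & $L\times D\times\Z_k$ & $\dim(L/A\times M)+2$\\
(13) & $\SU(l)\times S^1$ & $\{(g,z):g\in\UU(l-1),\ (\det g)^a=z^c\}$ & $\SU(l)\times\Z_k$ & $2l+1$,\quad $l=2,3$\\
(14) & $S^3\times S^3\times S^1$ & $\{(x,y,z)\in T^3:x^a=y^bz^c\}$,\ $b\geq0$ & $S^3\times S^1\times\Z_k$ & $7$\\
(15) & $S^3\times S^3\times S^1$ & $P\times\{(z^c,z):z\in S^1\}$ & $(S^3\times1\times1)H$ & $7$\\
(16) & $S^3\times S^3\times S^1$ & $\Delta P\times S^1$ & $\Delta\times\Z_k$ & $7$\\ \bottomrule
\end{tabular}
\medskip
\caption{Diagrams with $G=G_1\times S^1$; in every row $H=K^-\cap(G_1\times\Z_k)$}\label{TB:CIRCLE}
\end{table}

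\clearpage
\begin{thebibliography}{99}

\bibitem{Ber} V.~N. Berestovski\u{\i}, \emph{Homogeneous manifolds with an intrinsic metric. II}, Siberian Math. J. \textbf{30} (1989), 180--191.

\bibitem{Da} M.~W. Davis, \emph{Lectures on orbifolds and reflection groups}, Transformation groups and moduli spaces of curves, Adv. Lect. Math., vol.~16, International Press, 2011, pp.~63--93.

\bibitem{Dy} E.~B. Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras} and \emph{Maximal subgroups of the classical groups}, Amer. Math. Soc. Transl. (2) \textbf{6} (1957), 111--244 and 245--378.

\bibitem{GS} F.~Galaz-Garc\'ia and C.~Searle, \emph{Cohomogeneity one Alexandrov spaces}, Transform. Groups \textbf{16} (2011), 91--107.

\bibitem{GZtop} F.~Galaz-Garc\'ia and M.~Zarei, \emph{Cohomogeneity one topological manifolds revisited}, Math. Z. \textbf{288} (2018), 829--853.

\bibitem{GZ} F.~Galaz-Garc\'ia and M.~Zarei, \emph{Cohomogeneity one Alexandrov spaces in low dimensions}, arXiv:1710.08081 (2017). Journal version: Ann. Global Anal. Geom. \textbf{58} (2020), 109--146.

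\bibitem{GWZ} K.~Grove, B.~Wilking and W.~Ziller, \emph{Positively curved cohomogeneity one manifolds and $3$-Sasakian geometry}, J. Differential Geom. \textbf{78} (2008), 33--111.

\bibitem{Ho} C.~A. Hoelscher, \emph{Classification of cohomogeneity one manifolds in low dimensions}, Pacific J. Math. \textbf{246} (2010), 129--185.

\bibitem{Mo} P.~S. Mostert, \emph{On a compact Lie group acting on a manifold}, Ann. of Math. (2) \textbf{65} (1957), 447--455; errata, \textbf{66} (1957), 589.

\bibitem{Ne} W.~D. Neumann, \emph{$3$-dimensional $G$-manifolds with $2$-dimensional orbits}, Proc. Conf. on Transformation Groups (New Orleans, 1967), Springer, 1968, pp.~220--222.

\bibitem{Pa} J.~Parker, \emph{$4$-dimensional $G$-manifolds with $3$-dimensional orbits}, Pacific J. Math. \textbf{125} (1986), 187--204.

\bibitem{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

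\end{thebibliography}

\end{document}
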